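\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[theorem]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title[Gr\"obner bases for group-based models]{Gr\"obner bases of bounded degree for\\ group-based phylogenetic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13P10, 14M25, 20M13, 11B30, 62R01}
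\keywords{Group-based models, toric ideals, Gr\"obner bases, zero-sum sequences}

\begin{abstract}
Let $G$ be a finite abelian group. The general group-based model over $G$ attaches a toric ideal to every tree. These ideals are known to be generated in a degree that depends on $G$ only, and Micha{\l}ek asked for degree bounds for their Gr\"obner bases. A bound independent of the tree was known for the group of order two. We prove such a bound for every finite abelian group. It is explicit, and it extends to models with identified parameters, among them the Jukes--Cantor and the Kimura $2$-parameter model.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $G$ be a finite abelian group with $|G|\ge 2$, let $\cP$ be a partition of $G$, and let $\cT$ be a finite tree with edge set $E$ and at least one inner vertex. We orient the edges arbitrarily, and we set $\varepsilon(v,e)=1$ if the edge $e$ points to its endpoint $v$, and $\varepsilon(v,e)=-1$ otherwise. A map $\lambda\colon E\to\cP$ is a \emph{consistent labeling} if
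\begin{equation}\label{eq:consistent}
0\in\sum_{e\ni v}\varepsilon(v,e)\lambda(e)\qquad\text{for every inner vertex $v$},
\end{equation}
where the sum is a sumset in $G$. For a field $K$, let $I(\cT,\cP)$ be the kernel of the homomorphism
\[
K[x_\lambda\colon \lambda\text{ consistent}]\longrightarrow K[y_{e,X}\colon e\in E,\ X\in\cP],\qquad x_\lambda\longmapsto\prod_{e\in E}y_{e,\lambda(e)}.
\]
If $\cP$ consists of singletons, then we write $I(\cT,G)$. This is the ideal of phylogenetic invariants of the \emph{general group-based model}, written in Fourier coordinates. More generally, the friendly labelings of Sturmfels and Sullivant \cite{SS05} give partitions $\cP$ for which $I(\cT,\cP)$ is the ideal of a group-based model. The orbits of any group of automorphisms of $G$ form such a partition. For $G=C_2\oplus C_2$, automorphism groups of orders $1$, $2$, and $6$ yield the Kimura $3$-parameter, the Kimura $2$-parameter, and the Jukes--Cantor model.

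A central question is which degree bounds for these ideals hold for all trees at once. By \cite{SS05} it suffices to consider stars, but the number of leaves of a star is unbounded. The \emph{phylogenetic complexity} $\phi(G)$ is the supremum, over all stars $\cT$, of the degrees of minimal generators of $I(\cT,G)$. The following is known.
\begin{itemize}
\item[(a)] If $|G|=2$, then $I(\cT,G)$ has a quadratic Gr\"obner basis (\cite{SS05,CP07}).
\item[(b)] For every $G$, equations of bounded degree define the associated varieties as sets (\cite{DE15}) and as projective schemes (\cite{Mi13}).
\item[(c)] $\phi(C_3)=3$ (\cite{Mi17}) and $\phi(C_2\oplus C_2)=4$ (\cite{MV19}).
\item[(d)] $\phi(G)$ is finite for every $G$ (\cite{MV17}). No explicit bound is given there.
\end{itemize}

Only (a) concerns Gr\"obner bases, and a degree bound for generators need not hold for any Gr\"obner basis (see \cite{OH99}). Micha{\l}ek \cite[Question 1.5]{Mi17} asked for bounds on the degrees of Gr\"obner bases of group-based models. To the best of our knowledge, it has remained open for every group with $|G|\ge3$ whether there is a bound independent of the tree.

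We show that there always is one. Let $N(\cP)$ be the number of subsets of $G$ of the form $g\pm X_1\pm\ldots\pm X_k$, with $g\in G$, $k\ge0$, and $X_1,\ldots,X_k\in\cP$. Then $|G|\le N(\cP)<2^{|G|}$, and $N(\cP)=|G|$ for the general group-based model. Our main result reads as follows.

\begin{theorem}\label{1.1}
Let $G$ be a finite abelian group with $|G|\ge2$, let $\cP$ be a partition of $G$, and let $N=N(\cP)$. For every tree $\cT$ there is a term order for which $I(\cT,\cP)$ has a Gr\"obner basis consisting of binomials of degree at most
\[
C=N^{60N^{15}}.
\]
\end{theorem}

\begin{corollary}\label{1.2}
Let $G$, $\cP$, and $C$ be as above.
\begin{enumerate}
\item $\phi(G)\le |G|^{60|G|^{15}}$.
\item For every tree $\cT$ and every $i\in\N$, the $i$-th module in the minimal free resolution of $K[x_\lambda]/I(\cT,\cP)$ is generated in degrees at most $iC$.
\end{enumerate}
\end{corollary}

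The proof does not use (d), so it also gives a new and effective proof of that result. We have not optimized $C$ and do not claim that it is close to the truth. The term order has to be chosen with care, because there is no bound that holds for all term orders (Remark \ref{4.2}).

Our point of view has a parallel in the work of Geroldinger, Hackl, and Zhong \cite{GHZ26} on length sets over $C_3\oplus C_3\oplus C_3$. They use that extremal properties of a factorization, including lexicographic extremality, pass to its divisors (\cite[Lemma 3.6 and Subsection 5.3]{GHZ26}). They then trace the behavior of an arbitrarily long product back to a divisor of bounded size (\cite[Lemmas 5.1--5.3]{GHZ26}). In our setting the monomials are factorizations, whose atoms are zero-sum tuples, and the standard monomials are the extremal ones. Theorem \ref{1.1} says that, for a suitable lexicographic order, a factorization is extremal as soon as all its divisors of bounded size are. We use no result of \cite{GHZ26}.

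Several ingredients have been taken from elsewhere. The distinction between frequent and rare entries, and the removal of a zero-sum part from a crowded row, are due to Micha{\l}ek and Ventura \cite{MV17}. Their proof merges two columns after a long series of exchanges that need not be monotone in any order. The main new step here is Theorem \ref{4.1}, which produces an improvement by a \emph{single} exchange of bounded degree. The use of the Steinitz Lemma follows \cite{EHK18}. The gluing argument in Section \ref{5} is a form of the toric fiber product (\cite{SS05,Su07}; see \cite{RS16} for lifting along more general projections).

Section \ref{2} fixes the notation, and Section \ref{3} provides two kinds of elementary exchanges. Theorem \ref{4.1} is proved in Section \ref{4}, and Theorem \ref{1.1} in Section \ref{5}.

\section{Background on Tables and Zero-Sum Sequences}\label{2}

We write $\N$ for the set of positive integers and $[a,b]$ for the set of integers between $a$ and $b$.

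\subsection{Tables and term orders}\label{2.1}
Let $\Omega$ be a finite set of words $\omega=(\omega_k)_k$, all indexed by the same finite nonempty set of \emph{columns}. A \emph{table} over $\Omega$ is an element of the free abelian monoid with basis $\Omega$. We view it as a matrix with rows in $\Omega$, where the order of the rows is irrelevant. Its divisors are called \emph{subtables}. Two tables are \emph{compatible} if their $k$-th columns agree as multisets for every $k$. A \emph{move of degree at most $C$} replaces a subtable with at most $C$ rows by a compatible table over $\Omega$. Thus it permutes, within each column, the entries of these rows.

Let $I(\Omega)\subset K[x_\omega\colon\omega\in\Omega]$ be the kernel of $x_\omega\mapsto\prod_k y_{k,\omega_k}$. We identify monomials with tables. Then $I(\Omega)$ is spanned over $K$ by the differences of compatible tables (\cite[Lemma 4.1]{St96}). If $\Omega$ is the set of consistent labelings of $\cT$, then $I(\Omega)=I(\cT,\cP)$.

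Fix a term order $\prec$. A table is \emph{standard} if it is the smallest among the tables compatible with it. It is \emph{$C$-stable} if no move of degree at most $C$ makes it smaller.

\begin{lemma}\label{lem:hereditary}
Let $C\in\N$.
\begin{enumerate}
\item Every subtable of a standard table is standard. A table is $C$-stable if and only if all its subtables with at most $C$ rows are standard.
\item Suppose that any two compatible $C$-stable tables are equal. Then every $C$-stable table is standard, and the binomials of degree at most $C$ in $I(\Omega)$ contain a Gr\"obner basis.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For all tables $S,S',U$ we have $S'\prec S$ if and only if $S'U\prec SU$.

2. Every table is compatible with a standard table, and standard tables are $C$-stable. This gives the first assertion. The monomials in the initial ideal of $I(\Omega)$ are the tables that are not standard. By Part 1, each of them has a subtable $S$ with at most $C$ rows that is not standard. If $S'$ is the standard table compatible with $S$, then $S$ is the leading term of $S-S'\in I(\Omega)$.
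\end{proof}

A \emph{criterion} is a homomorphism from the monoid of tables to $(\R,+)$, or to another monoid of tables equipped with a term order. A real function on $\Omega$ defines a criterion by summation over the rows. A finite list of criteria defines a term order: we compare first the numbers of rows, then the criteria one after another, and we break the remaining ties by any fixed term order.

\subsection{Flows}\label{2.2}
Let $\cX$ be a family of nonempty subsets of $G$ that contains all singletons and is closed under sumsets. In particular, $\cX$ is closed under translations. From now on we set
\[
N=|\cX|\ge|G|\ge2\qquad\text{and}\qquad C=N^{60N^{15}}.
\]
For $n\ge2$, a \emph{flow} of length $n$ is an element of
\[
\Omega_n=\{(X_1,\ldots,X_n)\in\cX^n\colon 0\in X_1+\ldots+X_n\}.
\]
For the general group-based model, $\cX$ consists of the singletons, and the flows are the zero-sum $n$-tuples over $G$.

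\subsection{Short zero-sum subsequences}\label{2.3}
We need the Steinitz Lemma in the form of \cite{GS80}: for any norm on $\R^m$, vectors of norm at most $1$ with sum zero can be ordered so that all partial sums have norm at most $m$.

\begin{lemma}\label{lem:zero-sum}
Let $H\subset G$ be a subgroup and let $m\in\N$.
\begin{enumerate}
\item Every sequence of $N$ elements of $G$ has a nonempty subsequence with sum in $H$. Hence every finite sequence over $G$ splits into subsequences of length at most $N$ with sum in $H$, and a remainder of length at most $N-1$.
\item Let $(u_i,g_i)_i$ be a finite zero-sum sequence over $\Z^m\oplus G$ with $\|u_i\|_\infty\le N$ for all $i$. Then it splits into zero-sum subsequences of length at most $N(2mN+1)^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Two of the $N+1$ partial sums, the empty one included, are congruent modulo $H$.

2. It suffices to bound the length of a minimal zero-sum sequence of this kind. Order it so that the partial sums of the $u_i$ have maximum norm at most $mN$. By minimality, its nonempty partial sums in $\Z^m\oplus G$ are pairwise distinct. They lie in a set with $(2mN+1)^m|G|$ elements.
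\end{proof}

\section{Elementary Lemmas on Exchanges}\label{3}

\subsection{Sorting}\label{3.1}
Let $A$ and $B$ be finite sets, each with a map to a common set of \emph{states}, and fix injective maps $\alpha\colon A\to\R$ and $\beta\colon B\to\R$. We consider finite multisets of pairs $(a,b)\in A\times B$ in which $a$ and $b$ have the same state. The \emph{weight} of such a multiset is the sum of the numbers $\alpha(a)\beta(b)$. We call the multiset \emph{sorted} if its weight cannot be lowered by exchanging the first components of two pairs with the same state.

\begin{lemma}\label{lem:sorting}
A sorted multiset is determined by the multiset of its first components and the multiset of its second components.
\end{lemma}

\begin{proof}
The exchange between $(a,b)$ and $(a',b')$ lowers the weight by $(\alpha(a)-\alpha(a'))(\beta(b)-\beta(b'))$. Fix a state, and list the pairs with this state by increasing $\alpha$, and for equal $\alpha$ by decreasing $\beta$. If the multiset is sorted, then $\beta$ is non-increasing along the whole list. So the list is determined by its two components as multisets.
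\end{proof}

\subsection{Abundant differences}\label{3.2}
Let $T$ be a table over $\Omega_n$ with $d\ge2N^4$ rows. A set $X\in\cX$ is \emph{frequent} in column $k$ if it occurs there at least $d/N^4$ times. Let $F_k\ne\emptyset$ be the union of the sets that are frequent in column $k$. We call $h\in G$ \emph{abundant} if $h\in F_k-F_k$ for at least $2N^{13}$ columns $k\ge3$, and we let
\[
H\subset G\quad\text{be the subgroup generated by the abundant elements.}
\]
A column $k\ge3$ is \emph{sparse} if $F_k-F_k\subset H$, and \emph{dense} otherwise. All these notions depend only on the columns of $T$ as multisets.

\begin{lemma}\label{lem:sparse}
There are fewer than $2N^{14}$ dense columns. For every sparse column there is a coset of $H$ such that fewer than $d/N^3$ entries of the column are not contained in this coset.
\end{lemma}

\begin{proof}
If $k$ is dense, then $F_k-F_k$ contains an element that is not abundant. Each such element belongs to fewer than $2N^{13}$ of these sets. If $k$ is sparse, then $F_k$ lies in a coset of $H$. There are at most $N$ sets that are not frequent in column $k$, and each occurs fewer than $d/N^4$ times.
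\end{proof}

It is convenient to regard the $nd$ entries of $T$ as movable \emph{tokens}. Each token has a column and a set $X\in\cX$, and these never change. In addition, we give each token a \emph{value} in its set. An \emph{array} is obtained by permuting the tokens within each column and choosing values. The \emph{sum} of a row is the sum of its values. Thus the rows of an array need not be flows, but a row with sum zero is a flow.

\begin{lemma}\label{lem:shift}
Let $\rho$ and $\rho'$ be distinct rows of an array, and let $h\in H$. By permuting tokens within the columns $k\ge3$ and changing values, we can add $h$ to the sum of $\rho$, subtract $h$ from the sum of $\rho'$, and keep all other row sums. Apart from $\rho$ and $\rho'$, at most $2(N-1)$ rows are changed.
\end{lemma}

\begin{proof}
Every element of $H$ is a sum of at most $|H|-1\le N-1$ abundant elements. It therefore suffices to treat an abundant $h$, using at most two further rows.

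For $2N^{13}$ columns $k\ge3$, choose frequent sets $X_k,X_k'$ and elements $x_k\in X_k$, $x_k'\in X_k'$ with $h=x_k-x_k'$. For each of these columns, the number of ordered pairs $(\tau,\tau')$ of distinct rows that have the entries $X_k$ and $X_k'$ in column $k$ is at least
\[
\frac d{N^4}\Bigl(\frac d{N^4}-1\Bigr)\ge\frac{d^2}{2N^8}.
\]
Hence one pair $(\tau,\tau')$ serves for at least $N^5$ of the columns. Let $Q=\{\rho,\rho',\tau,\tau'\}$. Each of these $N^5$ columns $k$ defines a map $Q\to G$, which sends a row to its value in column $k$ minus $x_k$. There are at most $N^4$ such maps. So we can select exactly $|G|$ columns that define the same map.

Fix a permutation of $Q$ that takes $\tau$ to $\rho'$ and $\tau'$ to $\rho$. In each selected column $k$, give the tokens in $\tau$ and $\tau'$ the values $x_k$ and $x_k'=x_k-h$, and then move the tokens according to this permutation. For every row in $Q$, the change of its value in column $k$ does not depend on $k$. Since there are $|G|$ selected columns, no row sum changes. Now $\rho$ has the value $x_k'$ and $\rho'$ has the value $x_k$ in every selected column $k$. Exchanging these two tokens in one selected column has the required effect.
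\end{proof}

\section{Improvement by a Single Move of Bounded Degree}\label{4}

For a function $c\colon\cX\times\cX\to\R$ and a table $T$ over $\Omega_n$, the \emph{cost} $c(T)$ is the sum of $c(X_1,X_2)$ over the rows $(X_1,\ldots,X_n)$ of $T$.

\begin{theorem}\label{4.1}
Let $n\ge2$, let $c\colon\cX\times\cX\to\R$, and let $T$ and $T'$ be compatible tables over $\Omega_n$ with $c(T')<c(T)$. Then some move of degree at most $C$ lowers the cost of $T$.
\end{theorem}

\begin{proof}
Let $d$ be the number of rows. If $d\le C$, then we replace $T$ by $T'$. Suppose that $d>C$, so that Subsection \ref{3.2} applies. We may translate all entries of a sparse column by an element of $G$, provided that we translate the first column by its negative and adjust $c$ accordingly. This preserves flows, compatibility, moves, and the sets $F_k-F_k$. Hence we may assume that the coset in Lemma \ref{lem:sparse} is $H$ for every sparse column.

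A set $X\in\cX$ is \emph{active} if $X\not\subset H$, and a token in a sparse column is \emph{active} if its set is. There are at most $N-1$ active sets. For each active set $X$, let $J_X$ consist of $N(N+1)$ sparse columns in which $X$ occurs most often, or of all sparse columns if there are fewer. The columns in $J=\bigcup_XJ_X$ are the \emph{helper} columns. The other sparse columns are \emph{minor}, and all columns that are not minor are \emph{major}. We record three facts.
\begin{itemize}
\item[(F1)] Each sparse column has fewer than $d/N^3$ active tokens, and $|J|\le N^3-N$.
\item[(F2)] If $k$ is minor and $X$ is active, then $|J_X|=N(N+1)$, and $X$ occurs in every column of $J_X$ at least as often as in column $k$.
\item[(F3)] The number $s$ of major columns satisfies $s+1\le 3+2N^{14}+N^3-N\le3N^{14}$.
\end{itemize}

We choose values for the tokens of $T$ and of $T'$ such that all row sums are zero. A \emph{placement} assigns to each token of $T$ a row and a value. In contrast to an array, it may put any number of tokens into a \emph{cell}, that is, into the intersection of a row and a column. A placement is \emph{balanced} if the following conditions hold.
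\begin{itemize}
\item[(P1)] Every cell in column $1$, in column $2$, or in a dense column holds exactly one token. Every cell in a helper column holds at most one active token.
\item[(P2)] All row sums lie in $H$, and the sum of all values is zero.
\end{itemize}
The cost of a balanced placement is read off from its first two columns. Its \emph{excess} is the sum of $\max\{0,a-1\}$ over all cells in minor columns, where $a$ is the number of active tokens in the cell. A placement is \emph{supported on} a set $R$ of rows if every row outside $R$ holds the same tokens, with the same values, as in $T$. We set $C_1=N^{57N^{15}+1}$ and establish two claims.

\begin{claim}\label{A1}
There is a balanced placement with cost smaller than $c(T)$ and excess at most $NC_1$ that is supported on at most $C_1$ rows.
\end{claim}

\begin{proof}[Proof of Claim \ref{A1}]
We apply Lemma \ref{lem:zero-sum}.1 to the values in the minor columns of each row of $T$ and of $T'$. This splits the minor tokens of the row into \emph{blocks}, each with at most $N$ tokens and with sum in $H$, and a remainder of at most $N-1$ tokens. The remainder together with the major tokens of the row is the \emph{head} of the row. Its sum lies in $H$ as well. Heads and blocks are called \emph{pieces}. A head has the cost of its row, and a block has cost zero.

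Let $m=N(s+1)\le3N^{15}$. To each piece we attach an element $(u,g)\in\Z^m\oplus G$. Here $g$ is the sum of its values. The vector $u$ has a coordinate for each pair $(k,X)$, with $k$ major and $X\in\cX$, which counts the tokens of the piece with column $k$ and set $X$. It has a further coordinate for each $X\in\cX$, which counts the minor tokens of the piece with set $X$, regardless of their columns. Then $\|u\|_\infty\le N$.

Take these elements with a plus sign for the pieces of $T'$ and with a minus sign for the pieces of $T$. Since the tables are compatible and all row sums vanish, we obtain a zero-sum sequence. By Lemma \ref{lem:zero-sum}.2, it splits into zero-sum subsequences of length at most
\[
N(2mN+1)^m\le N\,(N^{19})^{3N^{15}}=C_1.
\]
The signed costs of these subsequences add up to $c(T')-c(T)<0$, so one of them is negative. Thus there are a set $P$ of at most $C_1$ pieces of $T$ and a set $P'$ of pieces of $T'$ whose attached elements have the same sum, and such that $P'$ has smaller cost than $P$. Counting the tokens in column $1$ shows that $P$ and $P'$ contain the same number of heads. This number is positive because the costs differ.

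By the definition of $u$, there is a bijection from the tokens in $P$ to the tokens in $P'$ that preserves sets, preserves major columns, and maps minor tokens to minor tokens. We give each token in $P$ the value of its image, and we group these tokens into new pieces in the way their images are grouped in $P'$. We put the new heads into the rows that lost their heads, one into each, and we put all new blocks into one of these rows.

Now every cell in a major column holds exactly one token.Every row is a union of pieces with sums in $H$, and the sum of all values has not changed. So the placement is balanced, and its cost is smaller than $c(T)$. It is supported on the rows that contained a piece of $P$. At most $NC_1$ minor tokens were moved, and this bounds the excess.
\end{proof}

\begin{claim}\label{A2}
Suppose that a balanced placement is supported on $R$ and has positive excess. Then there is a balanced placement with the same cost and smaller excess that is supported on at most $|R|+3N$ rows.
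\end{claim}

\begin{proof}[Proof of Claim \ref{A2}]
Let $k$ be a minor column and let $\rho$ be a row whose cell in column $k$ holds at least two active tokens. Then $\rho\in R$. For an active set $Y$, let $a(Y)$ be the number of its occurrences in column $k$. We order the active sets totally in such a way that $Y\le Y'$ implies $a(Y)\le a(Y')$. A row is \emph{vacant} if it has no active token in any column of $J\cup\{k\}$. By (F1), every placement has a vacant row.

Let $t$ be an active token in the cell $(\rho,k)$ and let $X$ be its set. We remove $t$ from this cell in three steps.

\smallskip\noindent
\emph{Step 1: clearing helper cells in $\rho$.} By Lemma \ref{lem:zero-sum}.1, the active tokens of $\rho$ in helper columns split into a part with sum in $H$ and a remainder of at most $N-1$ tokens. We move the first part to a vacant row. The placement stays balanced. Let $J'$ be the set of columns of $J_X$ in which $\rho$ now has no active token. By (F2), we have $|J'|>N^2$, and the columns of $J'$ contain more than $N^2a(X)$ tokens with set $X$. We call these tokens the \emph{partners}.

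\smallskip\noindent
\emph{Step 2: finding a partner in a good row.} A row is \emph{bad} if its cell in column $k$ holds an active token with a set $Y\le X$, and \emph{good} otherwise. The row $\rho$ is bad, and the number of bad rows is at most
\[
\sum_{Y\le X}a(Y)\le Na(X).
\]
Suppose that all partners lie in bad rows. Then some bad row holds more than $N$ of them. By Lemma \ref{lem:zero-sum}.1, a nonempty subset of these has its sum in $H$, and we move this subset to a vacant row. That row is good, the placement stays balanced, and $\rho$ is not affected. So in any case we may assume that a good row $\rho_1$ holds a partner $t'$.

\smallskip\noindent
\emph{Step 3: the exchange.} We move $t$ to $\rho_1$ and $t'$ to $\rho$, and we exchange their values. This is possible because both have the set $X$. No row sum changes. Since the column of $t'$ lies in $J'$, Condition (P1) is preserved.

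\smallskip
The three steps involve at most three rows besides $\rho$, and they do not touch the first two columns. If the cell $(\rho_1,k)$ held no active token before Step 3, then the excess has dropped by one. Otherwise the excess is unchanged, and this cell now holds at least two active tokens. As $\rho_1$ was good, one of them has a set strictly larger than $X$. We repeat the three steps with $\rho_1$ and this token. The sets increase strictly from round to round, so the excess drops after at most $N$ rounds.
\end{proof}

By Claim \ref{A1} and at most $NC_1$ applications of Claim \ref{A2}, there is a balanced placement with excess zero and cost smaller than $c(T)$ that is supported on a set $R$ with
\[
|R|\le C_1+3N^2C_1\le4N^2C_1.
\]
In each sparse column, exactly $|R|$ tokens lie in the rows of $R$, and the active ones among them occupy distinct cells. We distribute the others over the remaining cells of these rows, one to each. Their values lie in $H$, so (P2) still holds, and we now have an array.

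Its rows outside $R$ have sum zero. Fix $\rho'\in R$. For each other row $\rho\in R$ in turn, we apply Lemma \ref{lem:shift} to $\rho$ and $\rho'$ so as to make the sum of $\rho$ zero. At the end, $\rho'$ has sum zero too, because the sum of all values is zero. The result is a table over $\Omega_n$ that is compatible with $T$. Its cost is smaller than $c(T)$, because Lemma \ref{lem:shift} does not touch the first two columns. It differs from $T$ in at most
\[
|R|+2(N-1)|R|\le8N^3C_1\le N^{57N^{15}+7}\le C
\]
rows, so it arises from $T$ by one move of degree at most $C$.
\end{proof}

\begin{remark}\label{4.2}
Theorem \ref{4.1} fails for costs that depend on all columns. Let $\cX$ consist of the singletons, let $0\ne g\in G$, and let $n=2m$ with $m\ge2$. For $i,j\in[1,m]$, let $f_{i,j}$ be the flow with $g$ in column $i$, with $-g$ in column $m+j$, and with zeros elsewhere. Reading indices modulo $m$, give each $f_{i,i}$ the cost $0$, each $f_{i,i+1}$ the cost $1$, and all other flows the cost $m+1$. A cycle of length $2m$ has only two perfect matchings. Hence the only cheaper table compatible with $\prod_if_{i,i+1}$ is $\prod_if_{i,i}$, and no other compatible table has the same cost. For the term order defined by this cost, $\prod_if_{i,i+1}$ is therefore not standard, while all its proper subtables are. So every Gr\"obner basis for this order has an element of degree at least $m$.
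\end{remark}

\section{Proof of Theorem \ref{1.1}}\label{5}

We begin with stars. The term order fixes the columns from left to right. At each stage, the columns already fixed are merged into one, so that Theorem \ref{4.1} applies.

\begin{proposition}\label{5.1}
For every $n\ge2$ there is a term order on the tables over $\Omega_n$ such that any two compatible $C$-stable tables are equal.
\end{proposition}

\begin{proof}
Choose $c\colon\cX\times\cX\to\R$ whose $N^2$ values are linearly independent over $\Q$. The \emph{$t$-prefix} of a flow $f=(X_1,\ldots,X_n)$ is $(X_1,\ldots,X_t)$. For $t\in[2,n]$, set
\[
a_t(f)=(X_1,\ldots,X_{t-1})\qquad\text{and}\qquad b_t(f)=(X_1+\ldots+X_{t-1},\,X_t)\in\cX\times\cX.
\]
In the notation of Subsection \ref{3.1}, we take $A=\cX^{t-1}$ and $B=\cX\times\cX$. The state of an element of $A$ is its sumset, and the state of an element of $B$ is its first component. With injective maps $\alpha_t\colon A\to\R$ and $\beta\colon B\to\R$, we define
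\[
c_t(f)=c\bigl(b_t(f)\bigr)\qquad\text{and}\qquad w_t(f)=\alpha_t\bigl(a_t(f)\bigr)\,\beta\bigl(b_t(f)\bigr).
\]
Let $\prec$ be the term order given by the criteria $c_2,w_2,c_3,w_3,\ldots,c_n,w_n$. The values of $c_t$ and $w_t$ on a table depend only on its multiset of $t$-prefixes.

Let $T$ and $T'$ be compatible and $C$-stable. We show by induction on $t$ that they have the same multiset of $t$-prefixes. For $t=1$ this holds by compatibility. Let $t\in[2,n]$ and suppose that it holds for $t-1$.

Replace the $(t-1)$-prefix of every row by its sumset. This yields tables $\overline T$ and $\overline{T'}$ over $\Omega_{n-t+2}$, and they are compatible by the induction hypothesis. Their costs are $c_t(T)$ and $c_t(T')$. Assume that $c_t(T')<c_t(T)$. By Theorem \ref{4.1}, a move of degree at most $C$ lowers the cost of $\overline T$. We lift this move to $T$ by permuting the $(t-1)$-prefixes in the same way as the entries of the first column of $\overline T$. The lifted move preserves the multiset of $(t-1)$-prefixes, hence all criteria before $c_t$, and it lowers $c_t$. This contradicts the $C$-stability of $T$. By symmetry, we obtain $c_t(T)=c_t(T')$. By the choice of $c$, the multisets of the elements $b_t(f)$ agree for $T$ and $T'$.

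Exchanging two $(t-1)$-prefixes with the same sumset is a move of degree two, and it preserves all criteria before $w_t$. By stability, it cannot lower $w_t$. So for each of the two tables, the multiset of pairs $(a_t(f),b_t(f))$ is sorted. By Lemma \ref{lem:sorting} these two multisets agree, and hence so do the multisets of $t$-prefixes. The case $t=n$ gives $T=T'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
Let $\cX$ be the family of all sets $g\pm X_1\pm\ldots\pm X_k$ with $g\in G$, $k\ge0$, and $X_1,\ldots,X_k\in\cP$. It satisfies the conditions of Subsection \ref{2.2}, and $|\cX|=N(\cP)$. Let $\Omega$ be the set of consistent labelings of $\cT$.

We number the inner vertices $v_1,\ldots,v_r$ such that each $v_i$ with $i\ge2$ is joined to an earlier one by an edge $e_i$. Let $E_i$ be the set of edges incident with one of $v_1,\ldots,v_i$, so that $E_r=E$. The \emph{branch} at $v_i$ through an edge $e\ni v_i$ consists of $e$ and all edges that $e$ separates from $v_i$. For $i\ge2$, the set $E_{i-1}$ lies in the branch at $v_i$ through $e_i$.

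By \eqref{eq:consistent}, each $\lambda\in\Omega$ defines a flow $\lambda_i=(\varepsilon(v_i,e)\lambda(e))_{e\ni v_i}$. Hence each table $T$ over $\Omega$ defines a \emph{local table} $T_i$ of flows. Let $\ell_i$ be the criterion $T\mapsto T_i$, where the local tables carry the term order of Proposition \ref{5.1}. For $i\ge2$, we apply Subsection \ref{3.1} to the pairs $(\lambda|_{E_{i-1}},\lambda_i)$, with the label of $e_i$ as the state, and we let $w_i$ be the resulting weight. We use the term order given by $\ell_1,\ell_2,w_2,\ldots,\ell_r,w_r$. The criteria with index at most $i$ depend only on the multiset of restrictions to $E_i$.

Let $T$ and $T'$ be compatible and $C$-stable. We show by induction on $i$ that they have the same multiset of restrictions to $E_i$.

A move on $T_i$ permutes the labels of each edge $e\ni v_i$ among some rows. Applying these permutations to the labels of the whole branches lifts it to a move on $T$ of the same degree. If $i\ge2$, then the lift preserves the multiset of restrictions to $E_{i-1}$, and hence all criteria before $\ell_i$. It follows that $T_i$ is $C$-stable, and so is $T_i'$. These local tables are compatible, so $T_i=T_i'$ by Proposition \ref{5.1}. This settles the case $i=1$.

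Let $i\ge2$. If two rows have the same label on $e_i$, then exchanging their labels on the branch at $v_i$ through $e_i$ is a move of degree two. It preserves all criteria before $w_i$, so it cannot lower $w_i$. Thus for each of the two tables, the multiset of pairs $(\lambda|_{E_{i-1}},\lambda_i)$ is sorted. The first components agree by the induction hypothesis, and the second components agree because $T_i=T_i'$. Lemma \ref{lem:sorting} completes the induction step.

For $i=r$ we obtain $T=T'$, and the theorem follows from Lemma \ref{lem:hereditary}.2.
\end{proof}

\begin{proof}[Proof of Corollary \ref{1.2}]
Part 1 holds because a Gr\"obner basis generates the ideal. For Part 2, the initial ideal is generated by monomials of degree at most $C$. The $i$-th module of its Taylor resolution has generators whose degrees are those of least common multiples of $i$ of these monomials, and hence at most $iC$. The graded Betti numbers of a homogeneous ideal are bounded above by those of its initial ideal. For both facts see \cite[Sections 3.3 and 7.1]{HH11}.
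\end{proof}

\end{document}
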